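\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{hyperref}
\usepackage{parskip}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Controlling norms and energy concentration for energy-critical Schr\"odinger maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

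\begin{abstract}
We show that an energy-critical Schr\"odinger map of arbitrary energy, into a compact K\"ahler manifold or the hyperbolic plane, can be continued unless its energy concentrates on parabolic tubes. Consequently every scale-invariant $L^p_tL^q_x$ norm of the gradient with $p<\infty$ is a controlling norm, and blowup at time $T$ forces energy to concentrate in balls of radius $\sqrt{T-t}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study Schr\"odinger maps from $\R^{2+1}$ into a compact connected K\"ahler manifold $M$, embedded isometrically in $\R^n$. For $y\in M$ let $J(y)$ be the complex structure of $T_yM$, extended by zero to the normal space. The initial-value problem is
\begin{equation}\label{SM}
\partial_t\phi=J(\phi)\Delta\phi,\qquad \phi(0,x)=\phi_0(x).
\end{equation}
The flow conserves the energy
\[
E(\phi):=\frac12\int_{\R^2}|\nabla\phi|^2\,dx,
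\]
which, like the equation, is unchanged by the rescaling $\phi(t,x)\mapsto\phi(\lambda^2t,\lambda x)$.

For $M=\Sp^2$ we have $J(y)=y\times{}$, and \eqref{SM} is the Landau--Lifshitz equation of ferromagnetism. The hyperbolic plane $\H^2$ is included as well, because it covers a compact surface of genus two. Composition with the covering map preserves both the equation and $|\nabla\phi|$, and solutions into the quotient lift. All results below therefore apply to $\H^2$, with Sobolev and Littlewood--Paley norms measured in the quotient.

By a \emph{solution} on an interval $I$ we mean one with $\nabla\phi\in L^\infty_{\mathrm{loc}}(I;H^2)$. The local theory is due to McGahagan \cite{Mc07}; see also \cite{SuSuBa86, DiWa01}.

\begin{thm}[Local existence]\label{thm:local}
If $\nabla\phi_0\in H^2$, then \eqref{SM} has a unique solution on $[0,T]$, where $T>0$ depends only on $M$ and an upper bound for $\|\nabla\phi_0\|_{H^2}$.
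\end{thm}

Solutions of small energy are global, by \cite{BeIoKeTa11} for the sphere and by \cite{Li23} for compact K\"ahler targets. Dodson and Marzuola \cite{DoMa25} require smallness only in $\dot B^1_{2,\infty}$. Equivariant solutions are global below energy $4\pi$ for $\Sp^2$ and at all energies for $\H^2$ \cite{BeIoKeTa13, BeIoKeTa16}, while above $4\pi$ maps into the sphere can blow up \cite{MeRaRo13, Pe14}. Solutions below $4\pi$ that do not scatter were recently constructed in \cite{We26, ChHa26b}.

For large data without symmetry the known results are conditional. Smith \cite{Sm13} proved global regularity for subthreshold data that are small in $\dot B^1_{2,\infty}$, given an $L^4$ bound. The work closest to ours is that of Dodson and Smith \cite{DoSm15}. They showed that a solution continues while the norm
\[
\|\nabla\phi\|_{\ell^2L^4}:=\Big(\sum_{k\in\Z}\|P_k\nabla\phi\|_{L^4_{t,x}}^2\Big)^{1/2}
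\]
is finite, provided that the target is $\Sp^2$ or $\H^2$, the mass $\int|\phi-Q|^2dx$ is finite for some point $Q$, and, for the sphere, $E(\phi)<4\pi$. It is observed in \cite{DoMa25} that this criterion carries over to compact targets when the $\dot B^1_{2,\infty}$ norm is small. The criteria of Chung and Han \cite{ChHa26a} are also phrased in terms of $\ell^2L^4$, for maps into $\Sp^2$ of finite mass and energy below $4\pi$.

In \cite{DoSm15} the energy restriction comes from the caloric gauge, which needs a global harmonic map heat flow. We use no heat flow. To study a given frequency we mollify $\phi$ at a somewhat lower frequency, project back to $M$, and frame the resulting map by parallel transport in the $x_2$ direction. In this axial gauge the connection is bounded pointwise by the energy of the mollified map on the line $x_1=\text{const}$. That same quantity is an admissible weight in a covariant local smoothing estimate. The magnetic term is thus controlled without being small.

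Several ingredients are borrowed. The local smoothing estimate is a form of the bilinear virial identity of \cite{PlVe09, CoGrTz09}. That identity was applied to Schr\"odinger maps in \cite{Sm13, Do12, DoMa25}, and to cubic dispersive flows in \cite{IfTa23}. Frequency-dependent frames and frequency envelopes go back to Tao \cite{Tao01}, and our use of $V^2$ follows \cite{KoTa05, HaHeKo09}. The passage from $L^4$ to concentration rests on Bourgain's work on the cubic Schr\"odinger equation \cite{Bo98}.

Our controlling quantity is a Morrey norm. A \emph{tube of radius $r$} is a set
\[
\cT=\{(t,x): \tau\le t\le \tau+r^2,\ |x-x_0-tv_0|\le r\},\qquad \tau\in\R,\quad x_0,v_0\in\R^2.
\]
Taking the supremum over all tubes of all radii, we set
\[
\|g\|_{Z(I)}^2:=\sup_{\cT}\ r^{-2}\iint_{\cT\cap(I\times\R^2)}|g|^2\,dx\,dt.
\]
By H\"older's inequality this norm is weaker than every scale-invariant Lebesgue norm:
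\begin{equation}\label{ZLp}
\|g\|_{Z(I)}\lesssim\|g\|_{L^p_tL^q_x(I\times\R^2)},\qquad \frac1p+\frac1q=\frac12,\quad 2\le p\le\infty.
\end{equation}

\begin{thm}[Main result]\label{thm:main}
For every $E_0>0$ there is $\eps_*=\eps_*(M,E_0)>0$ with the following property. Let $\phi$ be a solution of \eqref{SM} on $I=[t_0,T)$, $T\le\infty$, with $E(\phi)\le E_0$ and $\|\nabla\phi\|_{Z(I)}\le\eps_*$. Then
\[
\|\nabla\phi\|_{\ell^2L^4(I\times\R^2)}\le C(M,E_0),\qquad \sup_{t\in I}\|\nabla\phi(t)\|_{H^2}<\infty.
\]
In particular, if $T<\infty$, then $\phi$ extends to a solution beyond time $T$.
\end{thm}

\begin{cor}\label{cor:main}
Let $\phi$ be a solution with $E(\phi)\le E_0$ whose maximal forward interval of existence is $[0,T)$, with $T<\infty$. Then
\begin{equation}\label{Serrin}
\|\nabla\phi\|_{L^p_tL^q_x([0,T)\times\R^2)}=\infty\qquad\text{whenever}\quad\frac1p+\frac1q=\frac12,\quad 2\le p<\infty,
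\end{equation}
and
\begin{equation}\label{concentration}
\limsup_{t\uparrow T}\ \sup_{x_0\in\R^2}\int_{|x-x_0|\le\sqrt{T-t}}|\nabla\phi(t,x)|^2\,dx\ge c(M,E_0)>0.
\end{equation}
\end{cor}

Since $\ell^2L^4\hookrightarrow L^4$, the case $p=q=4$ of \eqref{Serrin} already improves the criterion of \cite{DoSm15}, and it does so with no restriction on the energy or the mass. The range in \eqref{Serrin} is sharp: the blowup solutions of \cite{MeRaRo13, Pe14} have $\nabla\phi\in L^\infty_tL^2_x$. Since $\|\nabla\phi\|_Z^2\le 2E(\phi)$, those solutions also show that smallness cannot be replaced by finiteness in Theorem \ref{thm:main}. The same inequality shows that Theorem \ref{thm:main} contains global regularity for small energy.

\begin{rem}
We do not prove unconditional global regularity for $\H^2$, or for $\Sp^2$ below $4\pi$. Theorem \ref{thm:main} reduces those problems to excluding concentration on tubes. Also, as in \cite{Bo98}, the constant in \eqref{concentration} depends on the energy, and we do not show that it can be chosen to depend on $M$ alone.
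\end{rem}

\section{The axial gauge}\label{sec:gauge}

Greek indices $\alpha,\beta$ range over $\{0,1,2\}$, with $\partial_0=\partial_t$. The index $\ell$ ranges over $\{1,2\}$ and is summed when repeated. Hermitian products are linear in the first slot.

Let $\Pi(y)$ be the orthogonal projection onto $T_yM$, and put
\[
\Pi^\perp:=1-\Pi,\qquad \Pi^\pm:=\tfrac12(\Pi\mp iJ).
\]
Then $\Pi^+,\Pi^-,\Pi^\perp$ are mutually orthogonal Hermitian projections of $\C^n$, and
\begin{equation}\label{alg}
J-i\Pi=-2i\Pi^-,\qquad |z|^2=2|\Pi^+z|^2+|\Pi^\perp z|^2\quad(z\in\R^n).
\end{equation}
Differentiating $\Pi^2=\Pi$ along $M$ gives $\Pi(d\Pi)\Pi=0$, and the K\"ahler condition reads $\Pi(dJ)\Pi=0$. Hence
\begin{equation}\label{Kahler}
\Pi(d\Pi^\pm)\Pi=0.
\end{equation}
Equation \eqref{SM} can be written as
\begin{equation}\label{div}
\partial_t\phi=\partial_\ell\big(J(\phi)\partial_\ell\phi\big)-\cN,\qquad \cN:=\partial_\ell\big(J(\phi)\big)\partial_\ell\phi,
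\end{equation}
where $|\cN|\lesssim|\nabla\phi|^2$ and, by the K\"ahler condition, $\Pi(\phi)\cN=0$.

A smooth function $\Gamma$ on $M\times M$ \emph{vanishes to order $m$} if $|\Gamma(y,y')|\lesssim|y-y'|^m$. We will meet three such functions:
\[
\Gamma_1:=\Pi^+(y)\Pi^\perp(y'),\qquad \Gamma_2:=\Pi^+(y)\Pi^-(y'),\qquad \Gamma_3:=\Pi^\perp(y)(y'-y).
\]
Clearly $\Gamma_1$ vanishes to order one and $\Gamma_3$ to order two. Also $\Gamma_2$ vanishes to order two. Indeed $\Pi^+\Pi^-=0$ gives $\Pi^+d\Pi^-=-(d\Pi^+)\Pi^-$, so that $\Pi^+d\Pi^-=\Pi^+(d\Pi^-)\Pi^-=0$ by \eqref{Kahler}.

Now let $I$ be compact and let $\varphi:I\times\R^2\to M$ be $C^1$ in $t$ and smooth in $x$, with $\partial_\alpha\varphi\in L^2_{t,x}$. In the application $\varphi$ is a mollification of $\phi$. A \emph{section} is a $\C^n$-valued function $u$ with $u=\Pi^+(\varphi)u$. On sections we have the unitary connection $D_\alpha:=\Pi^+(\varphi)\partial_\alpha$. Its curvature $F_{\alpha\beta}:=[D_\alpha,D_\beta]$ satisfies
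\begin{equation}\label{curv}
|F_{\alpha\beta}|\lesssim|\partial_\alpha\varphi||\partial_\beta\varphi|.
\end{equation}
A \emph{frame} is a matrix function $U(t,x):\C^d\to\C^n$, $d=\dim_\C M$, with $U^*U=1$ and $UU^*=\Pi^+(\varphi)$. With $A_\alpha:=U^*\partial_\alpha U$ we have
\begin{equation}\label{frame}
U^*D_\alpha U=\partial_\alpha+A_\alpha,\qquad \partial_\alpha U=\partial_\alpha\big(\Pi^+(\varphi)\big)U+UA_\alpha,
\end{equation}
and $U^*F_{\alpha\beta}U=\partial_\alpha A_\beta-\partial_\beta A_\alpha+[A_\alpha,A_\beta]$.

Since $F_{01}\in L^1_{t,x}$, we may choose $R\in\R$ so that
\[
e_0(t):=\int|F_{01}(t,x_1,R)|\,dx_1\qquad\text{satisfies}\qquad\|e_0\|_{L^1(I)}\le1.
\]
The \emph{axial gauge} is obtained by parallel transport of one orthonormal basis, first along the line $\{x_1=0,\ x_2=R\}$, then in the $x_1$ direction, and then in the $x_2$ direction. Thus $A_2=0$ and $\partial_2A_\alpha=U^*F_{2\alpha}U$ everywhere. On the plane $x_2=R$ we have $A_1=0$ and $\partial_1A_0=U^*F_{10}U$, with $A_0=0$ at $x_1=0$. Integrating and using \eqref{curv}, we obtain
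\begin{equation}\label{Abound}
|A_1|\lesssim\int|\nabla\varphi|^2dx_2,\qquad |A_0|\lesssim e_0(t)+\int\big(|\nabla\varphi|^2+|\partial_t\varphi|^2\big)dx_2.
\end{equation}

\section{Function spaces}

Space-time norms are taken over $I\times\R^2$, with $I$ compact. Unless indicated otherwise, implicit constants depend only on $M$ and $E_0$. We write $\la h\ra=(1+|h|^2)^{1/2}$ and
\[
X:=L^4_{t,x}\cap L^\infty_tL^2_x.
\]
Both $X$ and $Z=Z(I)$ are translation invariant in $x$, so convolution in $x$ with an integrable kernel is bounded on them.

Fix a smooth radial function $\chi$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Let $S_k$ be the multiplier with symbol $\chi(2^{-k}\xi)$, and let $P_k:=S_k-S_{k-1}$. With a smooth even angular partition of unity we split $P_k=P_k^1+P_k^2$, so that $|\xi_1|\ge|\xi|/2$ on the support of $P_k^1$ and $|\xi_2|\ge|\xi|/2$ on that of $P_k^2$. Let $\tilde P_k$ have a smooth real symbol, a dilate of that of $\tilde P_0$, which equals $1$ on the support of $P_k^1$ and is supported in
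\[
\Xi_k:=\{|\xi_1|\ge2^{k-3},\ |\xi|\le2^{k+2}\}.
\]
By \eqref{div} and Bernstein's inequality, a solution with $E(\phi)\le E_0$ obeys
\begin{equation}\label{dt}
\|\partial_t\nabla S_k\phi\|_{L^\infty_tL^2_x}\lesssim2^{2k},\qquad \|\partial_t\nabla S_k\phi\|_{L^\infty_{t,x}}\lesssim2^{3k}.
\end{equation}

We quote two facts about the free equation.

\begin{lem}[Strichartz estimate \cite{St77}]
For $g\in L^2(\R^2)$ we have $\|e^{it\Delta}g\|_{L^4_{t,x}}\lesssim\|g\|_{L^2}$.
\end{lem}

\begin{lem}[Tubes \cite{Bo98, BeVa07}]\label{lem:tubes}
For each $\delta>0$ there is an integer $N$ with the following property. If $\|g\|_{L^2(\R^2)}\le1$, then there are tubes $\cT_1,\dots,\cT_N$, of radii $r_1,\dots,r_N$, and a function $G$ such that
\begin{equation}\label{tubes}
|e^{it\Delta}g|\le G+N\sum_{i=1}^Nr_i^{-1}1_{\cT_i},\qquad\|G\|_{L^4_{t,x}}\le\delta.
\end{equation}
\end{lem}

\begin{proof}
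By \cite[Lemma 3.1]{BeVa07}, $e^{it\Delta}g$ is within $\delta/2$ in $L^4$ of a sum of $O_\delta(1)$ waves $e^{it\Delta}g_i$, where $|\hat g_i|\le r_i$ and $\hat g_i$ is supported in a square of side $O_\delta(r_i^{-1})$. Each such wave is bounded pointwise by $O_\delta(r_i^{-1})$. By \cite[Lemma 3.3]{BeVa07}, for any $\delta'>0$ its $L^4$ norm is at most $\delta'$ outside a union of $O_{\delta,\delta'}(1)$ tubes of radius $r_i$.
\end{proof}

For continuous $u:I\to L^2$ define
\[
\|u\|_{V^2}:=\|u\|_{L^\infty_tL^2_x}+\sup\Big(\sum_i\|e^{-i\tau_{i+1}\Delta}u(\tau_{i+1})-e^{-i\tau_i\Delta}u(\tau_i)\|_{L^2}^2\Big)^{1/2},
\]
the supremum being over finite increasing sequences $(\tau_i)$ in $I$.

\begin{prop}[Main linear estimate]\label{prop:linear}
We have $\|u\|_{L^4_{t,x}}\lesssim\|u\|_{V^2}$. If $\|u\|_{V^2}\le1$, then for every $\delta>0$
\[
\|u\|_{L^4_{t,x}}\le\delta+C_\delta\|u\|_Z^{1/2}.
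\]
\end{prop}

\begin{proof}
Assume $\|u\|_{V^2}\le1$ and let $g(t)=e^{-it\Delta}u(t)$. For $j\ge0$ define a step function $g_j$ by freezing $g$ and updating its value each time $g$ has moved a distance $2^{-j}$. Then $g_j$ has at most $4^j+1$ steps and $\|g-g_j\|_{L^\infty_tL^2_x}\le2^{-j}$. The Strichartz estimate, applied on each step, gives $\|e^{it\Delta}g_0\|_{L^4}\lesssim1$ and $\|e^{it\Delta}(g_{j+1}-g_j)\|_{L^4}^4\lesssim4^j2^{-4j}$. Hence $\|u-e^{it\Delta}g_j\|_{L^4}\lesssim2^{-j/2}$, and the first claim follows.

Now take $j$ large depending on $\delta$, and apply Lemma \ref{lem:tubes} to each value of $g_j$ with accuracy $\delta4^{-j-2}$. This shows that $|u|$ obeys a bound of the form \eqref{tubes}, with a larger $N=N(\delta)$. Multiplying that bound by $|u|^3$ and integrating,
\[
\|u\|_{L^4}^4\le\delta\|u\|_{L^4}^3+N\sum_ir_i^{-1}\|u\|_{L^2(\cT_i)}\|u\|_{L^4}^2\le\delta\|u\|_{L^4}^3+N^2\|u\|_Z\|u\|_{L^4}^2.
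\]
Thus $\|u\|_{L^4}\le\delta+N\|u\|_Z^{1/2}$.
\end{proof}

\section{The main result}\label{sec:main}

Here we state the technical theorem and deduce from it the results of the introduction. Let $\phi$ be a solution on $I=[t_0,t_1]$, $t_0<t_1$, with
\begin{equation}\label{small}
E(\phi)\le E_0,\qquad\|\nabla\phi\|_{L^4_{t,x}}\le\eps\le1.
\end{equation}
Put $\Theta:=\|\nabla\phi\|_Z$, so that $\Theta\lesssim\eps$ by \eqref{ZLp}. Define
\[
b_k:=\|P_k\nabla\phi\|_X,\qquad\beta_k:=\|P_k\nabla\phi(t_0)\|_{L^2},\qquad\eta_k:=\sum_{|j-k|\le1}\|P_j\cN\|_{L^2_{t,x}},
\]
and the frequency envelope
\[
B_k:=\sum_{j\in\Z}\min\{2^{3(j-k)},2^{k-j}\}\,b_j.
\]
All four sequences are $O(1)$ by \eqref{small}. A dyadic rescaling of $\phi$ shifts their index and leaves $\Theta$ and \eqref{small} unchanged.

\begin{thm}[Main technical result]\label{thm:tech}
There is $\eps=\eps(M,E_0)>0$ such that \eqref{small} implies
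\begin{equation}\label{apriori}
\Big(\sum_k2^{2\sigma k}b_k^2\Big)^{1/2}\lesssim\|\nabla\phi(t_0)\|_{\dot H^\sigma}+|I|^{-\sigma/2},\qquad\sigma\in\{0,2\}.
\end{equation}
Moreover, there is $\eps_*=\eps_*(M,E_0)>0$ such that \eqref{small} and $\Theta\le\eps_*$ together imply $\|\nabla\phi\|_{L^4_{t,x}}\le\eps/2$.
\end{thm}

In \S\ref{sec:sum} we obtain this by summing the following dyadic estimates.

\begin{prop}\label{prop:dyadic}
There is a positive integer $L=L(M,E_0)$ such that the following holds for all sufficiently small $\eps$. Assume \eqref{small} and $2^{2k}|I|\ge2^{2L}$, and set $\gamma_k:=\beta_k+\eps^{1/8}(B_k+\eta_k)$. Then
\begin{align}
b_k&\lesssim\gamma_k,\label{d1}\\
\big\||P_j\nabla\phi|\,|P_k\nabla\phi|\big\|_{L^2_{t,x}}&\lesssim2^{(j-k)/2}\gamma_k\qquad(j<k-L),\label{d2}\\
\|P_k\nabla\phi\|_{L^4_{t,x}}&\lesssim\delta+C_\delta\Theta^{1/8}\qquad(\delta>0),\label{d3}\\
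\eta_k&\lesssim\sum_j\min\{2^{3(j-k)},1\}\,b_j.\label{d4}
\end{align}
\end{prop}

To prove the proposition we rescale so that $k=L$, which makes $|I|\ge1$. In \S\ref{sec:moll} we mollify $\phi$ at frequency $1$ and show that $P_L\phi$ solves a covariant Schr\"odinger equation along the mollified map, up to a cubic error. In \S\ref{sec:close} we estimate that equation in the axial gauge.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $t\mapsto\|\nabla\phi\|_{L^4([t_0,t]\times\R^2)}$ is continuous on $[t_0,T)$ and vanishes at $t_0$. By the second part of Theorem \ref{thm:tech} it never takes the value $\eps$, so it stays below $\eps$. Apply \eqref{apriori} on $[t_0,t]$ and let $t\uparrow T$ to obtain both bounds. Theorem \ref{thm:local} then provides the extension.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorem \ref{thm:main}, $\|\nabla\phi\|_{Z([t_0,T))}>\eps_*$ for every $t_0<T$. A finite $L^p_tL^q_x$ norm with $p<\infty$ would tend to zero on $[t_0,T)$ as $t_0\uparrow T$, so \eqref{ZLp} gives \eqref{Serrin}.

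Next fix $t_0<T$ and choose a tube of radius $r$ whose part in $[t_0,T)\times\R^2$ carries $\iint|\nabla\phi|^2>\eps_*^2r^2$. Put $\delta=\eps_*^2/(4E_0)$. The times with $T-t<\delta r^2$ contribute at most $\eps_*^2r^2/2$. Hence for some $t\in[t_0,T)$ with $T-t\ge\delta r^2$ there is a ball of radius $r$ on which $\int|\nabla\phi(t)|^2\ge\eps_*^2/2$. This ball is covered by $O(1+\delta^{-1})$ balls of radius $\sqrt{T-t}$, which proves \eqref{concentration}.
\end{proof}

\section{Bounds for the mollified map}\label{sec:moll}

In this section we assume \eqref{small} with $\eps$ small, and also $|I|\ge1$. We write
\[
S:=S_0,\qquad B:=B_0,\qquad\omega:=\Theta^{1/8}\lesssim\eps^{1/8},
\]
and usually suppress the variable $t$. Our regularity assumption gives $\partial_t\phi\in C(I;L^2)$. Mollifications of $\phi$ are therefore $C^1$ in $t$ and smooth in $x$, which justifies the computations below.

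\begin{lem}\label{lem:disp}
We have
\[
\|\nabla S\phi\|_{L^\infty_{t,x}}+\sup_{t,x}\Big(\int\la h\ra^{-6}|\phi(x-h)-S\phi(x)|^2dh\Big)^{1/2}\lesssim\omega.
\]
\end{lem}

\begin{proof}
We may assume $0<\Theta\le1$. For $j\ge0$ let $\lambda_j=\|\nabla S_j\phi\|_{L^\infty_{t,x}}\lesssim2^j$. By \eqref{dt} and Bernstein's inequality, $\nabla S_j\phi$ is Lipschitz in $(t,x)$ with constant $O(2^{3j})$. Since $|I|\ge1$, it has size at least $\lambda_j/4$ on a cube of side $\sim\lambda_j2^{-3j}$ contained in $I\times\R^2$ and in a tube of radius $1$. Thus $\lambda_j^52^{-9j}\lesssim\Theta^2$, and so $\lambda_j\lesssim2^{2j}\Theta^{2/5}$. The case $j=0$ bounds the first term.

For the second, split $\phi=S_j\phi+(\phi-S_j\phi)$. The first piece contributes $O(\lambda_j)$. The other contributes $O(2^{-j})$, because $\|\phi-S_j\phi\|_{L^2_x}\lesssim2^{-j}$. Take $2^j\sim\Theta^{-1/8}$.
\end{proof}

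In particular $S\phi$ stays within $O(\omega)$ of $M$. For small $\eps$ we may therefore define
\[
\varphi:=\mathrm{pr}\circ S\phi,\qquad\rho_h(x):=\phi(x-h)-\varphi(x),
\]
where $\mathrm{pr}$ is the nearest-point projection onto $M$. From now on $D$, $F$ and $U$ are the objects of \S\ref{sec:gauge} attached to this $\varphi$, and $\Pi^+,\Pi^\perp$ are evaluated at $\varphi$ when no argument is shown. We have $|\partial_\alpha\varphi|\lesssim|\partial_\alpha S\phi|$ and $|\phi-\varphi|\le2|\phi-S\phi|$. By \eqref{div} and the bound $\|S\cN\|_{L^4_x}\lesssim\|\cN\|_{L^{4/3}_x}\lesssim\|\nabla\phi\|_{L^4_x}$, we get
\begin{equation}\label{basic1}
\|(\partial_t\varphi,\nabla\varphi,\nabla^2\varphi)\|_{L^4_{t,x}}\lesssim\eps,\qquad\|F\|_{L^2_{t,x}}\lesssim\eps^2,\qquad|\nabla\varphi|\lesssim\omega.
\end{equation}
Also $\|\phi-S\phi\|_X\lesssim\sum_{j>0}2^{-j}b_j$ and $\|\phi-S\phi\|_{L^4_{t,x}}\lesssim\eps$. With Lemma \ref{lem:disp} this gives
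\begin{equation}\label{basic2}
\|\phi-\varphi\|_X\lesssim B,\qquad\|\rho_h\|_{L^4_{t,x}}\lesssim\la h\ra\eps,\qquad\int\la h\ra^{-6}|\rho_h(x)|^2dh\lesssim\omega^2.
\end{equation}

\begin{lem}\label{lem:prod}
Let $G=\prod_{i=1}^N|\nabla^{s_i}S\phi(x-h_i)|$, where $s_i\ge1$ and $s:=\sum s_i\le6$. The following hold uniformly in the $h_i$. If $s\ge4$, then $\|G\|_X\lesssim B$. If $s\ge5$ and $N\ge2$, then $\|G\|_{L^2_{t,x}}\lesssim\eps B$ and $\|G\|_X\lesssim\omega B$.
\end{lem}

\begin{proof}
By telescoping, $G$ is bounded by a sum over $j\le0$ of $N$ products. In each product one factor is $\nabla^{s_i}P_j\phi$, whose $X$ norm is $O(2^{j(s_i-1)}b_j)$. The other factors have the form $\nabla^{s_i}S_{j'}\phi$ with $j'\in\{j-1,j\}$, and are $O(2^{js_i})$ in $L^\infty$. This gives $\|G\|_X\lesssim\sum_{j\le0}2^{j(s-1)}b_j$.

If $N\ge2$, one of the other factors may instead be bounded by $O(2^{j(s_i-1)}\eps)$ in $L^4$, or by $O(2^{j(s_i-1)}\omega)$ in $L^\infty$. This gives $\eps$ or $\omega$ times $\sum_{j\le0}2^{j(s-2)}b_j$.
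\end{proof}

\begin{lem}\label{lem:Taylor}
Let $\Gamma$ vanish to order $m\in\{1,2\}$. Then
\[
\Gamma\big(\varphi(x),\phi(x-h)\big)=\sum_{m\le|\mu|\le m+2}c_\mu(x)h^\mu+R_h(x),
\]
where
\[
\|c_\mu\|_{L^{4/m}_{t,x}}\lesssim\eps^m,\qquad\|R_h\|_{L^{4/m}_{t,x}}\lesssim\la h\ra^6\eps^{m-1}B.
\]
If $m=2$ and $\kappa$ is a Schwartz function, then also $\big\|\int|\kappa(h)||R_h|\,dh\big\|_X\lesssim_\kappa\omega B$.
\end{lem}

\begin{proof}
First replace $\phi(x-h)$ by $\varphi(x-h)$. The error is at most a constant times
\[
|(\phi-\varphi)(x-h)|\,\big(|\rho_h(x)|+|\varphi(x-h)-\varphi(x)|\big)^{m-1}.
\]
Its $L^{4/m}$ bound follows from \eqref{basic1} and \eqref{basic2}. For $m=2$, Cauchy--Schwarz in $h$ bounds its integral against $|\kappa|$ by $C\omega\big(|\kappa|*|\phi-\varphi|^2\big)^{1/2}$, which is $O(\omega B)$ in $X$ by Minkowski's inequality.

Next expand $h\mapsto\Gamma(\varphi(x),\varphi(x-h))$ to degree $m+2$, with the remainder in integral form. A derivative of order $s\ge1$ of this function is a sum of products of $N\ge1$ factors $\nabla^{s_i}S\phi(x-h)$, with $\sum s_i=s$ and with bounded coefficients. If $m=2$, the coefficient of a product with $N=1$ is bounded by a constant times
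\[
|\varphi(x-h)-\varphi(x)|\lesssim|h|\int_0^1|\nabla S\phi(x-\theta h)|\,d\theta.
\]
Hence every $c_\mu$ is a sum of products with at least $m$ factors, which gives its bound. The remainder is bounded by $\la h\ra^6$ times averages of products $G$ with $N\ge m$ and $m+3\le s\le6$. Lemma \ref{lem:prod} applies to these.
\end{proof}

For a real Schwartz function $\kappa$ with $\int\kappa=0$, define
\[
z_\kappa:=\kappa*\phi,\qquad\psi_\kappa:=\Pi^+z_\kappa,\qquad\nu_\kappa:=\Pi^\perp z_\kappa,\qquad f_\kappa:=D_t\psi_\kappa-iD_\ell D_\ell\psi_\kappa.
\]
Note that $z_\kappa$ is a convolution of $\nabla\phi$ with a Schwartz kernel. By \eqref{Kahler},
\begin{equation}\label{Dpsi}
D_\alpha\psi_\kappa=\Pi^+\partial_\alpha z_\kappa+\Pi^+(\partial_\alpha\Pi^+)\nu_\kappa.
\end{equation}

\begin{lem}\label{lem:eq}
With constants depending on $\kappa$,
\begin{equation}\label{crude}
\|\nu_\kappa\|_{L^2_{t,x}}\lesssim\eps^2,\qquad\|f_\kappa\|_{L^{4/3}_{t,x}}\lesssim\eps^3.
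\end{equation}
If $\hat\kappa$ is supported in $\{2^{L-1}\le|\xi|\le2^{L+1}\}$, then, with constants depending on $\kappa$ and $L$,
\begin{equation}\label{fine}
\|\nu_\kappa\|_{L^2_{t,x}}\lesssim\eps B,\qquad\|\nu_\kappa\|_X\lesssim\omega B,\qquad\|f_\kappa\|_{L^{4/3}_{t,x}}\lesssim\eps(B+\eta_L).
\end{equation}
\end{lem}

\begin{proof}
Since $\int\kappa=0$,
\[
\nu_\kappa(x)=\int\kappa(h)\,\Gamma_3\big(\varphi(x),\phi(x-h)\big)\,dh.
\]
The bound $|\Gamma_3|\lesssim|\rho_h|^2$ and \eqref{basic2} give the first part of \eqref{crude}. Under the support condition all moments of $\kappa$ vanish. Only $R_h$ in Lemma \ref{lem:Taylor} then contributes, and the first two parts of \eqref{fine} follow.

Apply \eqref{Dpsi} twice, using $\partial_\ell z_\kappa=z_{\partial_\ell\kappa}$ and $\partial_\ell\nu_\kappa=\nu_{\partial_\ell\kappa}+(\partial_\ell\Pi^\perp)z_\kappa$. This gives
\[
\big|f_\kappa-\Pi^+(\partial_t-i\Delta)z_\kappa\big|\lesssim|(\partial_t\varphi,\nabla\varphi,\nabla^2\varphi)|\,\big(|\nu_\kappa|+|\nu_{\nabla\kappa}|\big)+|\nabla\varphi|^2|z_\kappa|.
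\]
By \eqref{basic1} and the bounds for $\nu$, the right side is $O(\eps^3)$ in $L^{4/3}$. Under the support condition it is also $O(\eps^2B)$.

Finally, \eqref{alg}, \eqref{div} and the identity $\cN=\Pi^\perp(\phi)\cN$ give
\begin{align*}
\Pi^+(\partial_t-i\Delta)z_\kappa={}&-2i\int\partial_\ell\kappa(h)\,\Gamma_2\big(\varphi(x),\phi(x-h)\big)\,\partial_\ell\phi(x-h)\,dh\\
&-\int\kappa(h)\,\Gamma_1\big(\varphi(x),\phi(x-h)\big)\,\cN(x-h)\,dh.
\end{align*}
Since $|\Gamma_m|\lesssim|\rho_h|^m$ for $m=1,2$ and $\|\cN\|_{L^2_{t,x}}\lesssim\eps^2$, both integrals are $O(\eps^3)$ in $L^{4/3}$. Inserting Lemma \ref{lem:Taylor} instead, we bound their $L^{4/3}$ norms by a constant times
\[
\eps^2B+\eps^2\sum_{|\mu|\le4}\|(h^\mu\partial_\ell\kappa)*\partial_\ell\phi\|_{L^4_{t,x}}+\eps\sum_{|\mu|\le3}\|(h^\mu\kappa)*\cN\|_{L^2_{t,x}}.
\]
Multiplication by $h^\mu$ does not enlarge the Fourier support. Under the support condition the two sums are therefore $O(B)$ and $O(\eta_L)$ respectively.
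\end{proof}

\begin{lem}\label{lem:eta}
We have $\eta_L\lesssim_L\sum_j\min\{2^{3j},1\}\,b_j$.
\end{lem}

\begin{proof}
Write $\cN=H(\phi)(\nabla\phi,\nabla\phi)$, where $H$ is smooth and compactly supported on $\R^n$. Put $\cN'=H(S\phi)(\nabla S\phi,\nabla S\phi)$. Since $|\nabla S\phi|\lesssim1$,
\[
|\cN-\cN'|\lesssim\big(|\phi-S\phi|+|\nabla(\phi-S\phi)|\big)\big(|\nabla\phi|+|\nabla S\phi|\big),
\]
so $\|\cN-\cN'\|_{L^2_{t,x}}\lesssim\sum_{j>0}b_j$. By Lemma \ref{lem:prod}, $\|\nabla^3\cN'\|_{L^2_{t,x}}\lesssim B$. The sum of these two norms controls $\eta_L$.
\end{proof}

\section{Closing the argument}\label{sec:close}

In \S\ref{sec:ls} and \S\ref{sec:dyadic} we keep the assumptions of \S\ref{sec:moll}. There the symbol $\lesssim$ denotes a constant independent of $L$, and $\lesssim_L$ one that may depend on $L$.

\subsection{Local smoothing}\label{sec:ls}

Let $\kappa_1,\kappa_2$ be the kernels of $\partial_1S,\partial_2S$, and let $\psi^0:=(\psi_{\kappa_1},\psi_{\kappa_2})=\Pi^+\nabla S\phi$. Define $\nu^0$ and $f^0$ in the same way. Set
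\[
\cA[g](t,x_1):=\int_{\R^2}\la x_1-x_1'\ra^{-2}|g(t,x')|^2dx',\qquad w:=\cA[\psi^0],\qquad W(t,x_1):=\int_{-\infty}^{x_1}w(t,x_1')\,dx_1'.
\]
Directly from the definition and the energy bound,
\begin{equation}\label{w1}
0\le w,W\lesssim1,\qquad|\partial_1^2w|\lesssim w,\qquad w(t,x_1+a)\lesssim\la a\ra^2w(t,x_1).
\end{equation}

\begin{lem}\label{lem:weight}
There is a function $e(t)\ge0$ with $\|e\|_{L^1(I)}\lesssim1$ such that
\[
\int|\nabla S\phi|^2dx_2+|A_0|+|A_1|+|\partial_tW|\lesssim w+e.
\]
Moreover $\|\nabla U\|_{L^\infty_{t,x}}\lesssim1$.
\end{lem}

\begin{proof}
If $g$ has spatial frequencies in $\{|\xi|\le2\}$, then $g=S_1g$. Cauchy--Schwarz then gives
\begin{equation}\label{band}
\int|g|^2dx_2+\cA[\nabla g]\lesssim\cA[g].
\end{equation}
By \eqref{alg}, $\cA[\nabla S\phi]\le2w+\|\nu^0(t)\|_{L^2}^2$. By \eqref{div}, $\partial_tS\phi=J(\varphi)\Delta S\phi+Q$, where
\[
Q(x)=\int\kappa_\ell(h)\big[J(\phi(x-h))-J(\varphi(x))\big]\partial_\ell\phi(x-h)\,dh-S\cN(x),
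\]
and $\|Q\|_{L^2_{t,x}}\lesssim\eps^2$ by \eqref{basic2}. Put
\[
e:=e_0+\|\nu^0(t)\|_{L^2}^2+\|Q(t)\|_{L^2}^2+\int|f^0||\psi^0|\,dx.
\]
Then $\|e\|_{L^1}\lesssim1$ by \eqref{crude}, and we have shown that
\[
\cA[\nabla S\phi]+\cA[\nabla^2S\phi]+\cA[\partial_tS\phi]\lesssim w+e.
\]
Together with \eqref{band} and \eqref{Abound}, this proves the bounds for the first three terms.

For the last term use the mass identity
\begin{equation}\label{mass}
\partial_t|\psi_\kappa|^2=-2\partial_\ell\Im\la D_\ell\psi_\kappa,\psi_\kappa\ra+2\Re\la f_\kappa,\psi_\kappa\ra.
\end{equation}
It gives $|\partial_tW|\lesssim\cA[\psi^0]+\cA[D_1\psi^0]+\int|f^0||\psi^0|dx$, and $|D_1\psi^0|\lesssim|\nabla^2S\phi|+|\nabla S\phi|$. Finally, \eqref{Abound}, \eqref{band} and the energy bound show that $|A_1|\lesssim1$. Hence $|\nabla U|\lesssim1$ by \eqref{frame}.
\end{proof}

For $a\in\R$ write $w_a(t,x):=w(t,x_1-a)$ and $W_a(t,x):=W(t,x_1-a)$.

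\begin{lem}\label{lem:virial}
Let $u\in C^1(I;H^3)$ be a section with $D_tu-iD_\ell D_\ell u=f$, and put $\mathbf u=(u,D_1u,D_2u)$. Then, uniformly in $a$,
\[
\iint w_a|D_1u|^2\lesssim\iint w_a|u|^2+\|\mathbf u\|_{L^\infty_tL^2_x}^2+\|f\|_{L^{4/3}_{t,x}}\|\mathbf u\|_{L^4_{t,x}}+\|F\|_{L^2_{t,x}}\|\mathbf u\|_{L^4_{t,x}}^2.
\]
The same holds for the flat connection $D=\partial$, with $F=0$.
\end{lem}

\begin{proof}
Let $\mathcal I(t)=\int W_a\Im\la D_1u,u\ra dx$. Commuting $D_t$ with $D_1$ and integrating by parts,
\[
\mathcal I'=\int\Big[\partial_tW_a\,\Im\la D_1u,u\ra+W_a\Im\la F_{01}u,u\ra+2W_a\Im\la D_1u,D_tu\ra-w_a\Im\la D_tu,u\ra\Big]dx.
\]
Substitute $D_tu=iD_\ell D_\ell u+f$. With $|Du|^2=|D_1u|^2+|D_2u|^2$, the second-order terms are
\begin{align*}
-2\int W_a\Re\la D_1u,D_\ell D_\ell u\ra&=\int\Big[2w_a|D_1u|^2-w_a|Du|^2+2W_a\Re\la F_{21}u,D_2u\ra\Big],\\
-\int w_a\Re\la D_\ell D_\ell u,u\ra&=\int\Big[w_a|Du|^2-\tfrac12(\partial_1^2w_a)|u|^2\Big].
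\end{align*}
By \eqref{w1} and Lemma \ref{lem:weight}, therefore,
\[
2\int w_a|D_1u|^2\le\mathcal I'+C\int\Big[w_a|u|^2+(w_a+e)|u||D_1u|+|F||\mathbf u|^2+|f||\mathbf u|\Big].
\]
Integrate in time, use $|\mathcal I|\lesssim\|\mathbf u\|_{L^2_x}^2$, and absorb the term $w_a|u||D_1u|$ by Cauchy--Schwarz.
\end{proof}

Suppose that $g$ has spatial frequencies in $\Xi_L$. Then $g=2^{-L}\big(2^{2L}\kappa(2^L\cdot)\big)*\partial_1g$ for a fixed Schwartz function $\kappa$. By Cauchy--Schwarz and \eqref{w1},
\begin{equation}\label{gain}
\int w_a|g|^2dx\lesssim2^{-2L}\int w_a|\partial_1g|^2dx.
\end{equation}
For large $L$ this lets us absorb the first term on the right in Lemma \ref{lem:virial}. In particular, the flat case gives
\begin{equation}\label{free}
\iint w\big(|v|^2+|\partial_1v|^2\big)\lesssim_L\|g\|_{L^2}^2,\qquad v=e^{it\Delta}\tilde P_Lg.
\end{equation}

\subsection{Proof of Proposition \ref{prop:dyadic}}\label{sec:dyadic}

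Rescale so that $k=L$ and $|I|\ge1$. Then \eqref{d4} is Lemma \ref{lem:eta}. Let $\kappa$ be the kernel of $P_L^1$ and drop the subscript $\kappa$, so that $z=P^1_L\phi$. We estimate $z$; the piece $P_L^2\phi$ is treated by exchanging $x_1$ and $x_2$. Write $\gamma=\gamma_L$, and note that $B\sim_LB_L$ and $\gamma\lesssim1$.

\textbf{The energy bound.}
By \eqref{fine}, and since $\omega\lesssim\eps^{1/8}$,
\begin{equation}\label{errs}
\|(\nu,\nu_{\nabla\kappa})\|_{L^2_{t,x}\cap X}+\|f\|_{L^{4/3}_{t,x}}\lesssim_L\gamma,\qquad B\|f\|_{L^{4/3}_{t,x}}+B^2\|F\|_{L^2_{t,x}}\lesssim_L\gamma^2.
\end{equation}
Also $\|(\psi,D_1\psi,D_2\psi)\|_{L^4_{t,x}}\lesssim_LB$. Integrating \eqref{mass} gives $\|\psi\|_{L^\infty_tL^2_x}\lesssim_L\gamma$. By \eqref{alg} and the frequency localization of $z$, it follows that
\begin{equation}\label{energy}
\|(z,\nabla z,\psi,D_1\psi,D_2\psi)\|_{L^\infty_tL^2_x}\lesssim_L\gamma.
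\end{equation}

\textbf{The bilinear bound.}
By \eqref{alg} and \eqref{Dpsi}, $|\partial_1z|\lesssim|D_1\psi|+|\nu|+|\nu_{\partial_1\kappa}|$. Moreover $|\psi|\le|z|$. So Lemma \ref{lem:virial}, \eqref{errs} and \eqref{energy} give
\[
\iint w_a\big(|\partial_1z|^2+|D_1\psi|^2\big)\le C\iint w_a|z|^2+C_L\gamma^2,
\]
where $C$ is independent of $L$. For large $L$ we absorb the integral on the right by \eqref{gain}. Since $|\nabla z|^2\lesssim_L\la\cdot\ra^{-6}*|z|^2$, we conclude that
\begin{equation}\label{LS}
\sup_a\iint w_a\big(|z|^2+|\nabla z|^2+|D_1\psi|^2\big)\lesssim_L\gamma^2.
\end{equation}
For $j<0$ we have $P_j=P_jS$. By Cauchy--Schwarz and Lemma \ref{lem:weight},
\[
|P_j\nabla\phi|^2\lesssim2^{2j}\int\la2^ja\ra^{-2}(w_a+e)\,da.
\]
With \eqref{energy} and \eqref{LS} this yields $\iint|P_j\nabla\phi|^2|\nabla z|^2\lesssim_L2^j\gamma^2$, which is \eqref{d2}.

\textbf{The $V^2$ bound.}
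Let $\Psi:=U^*\psi=U^*z$, and let $v=e^{it\Delta}\tilde P_Lg$ with $\|g\|_{L^2}=1$. Using \eqref{frame} and $A_2=0$, and integrating by parts once, we find
\[
\frac d{dt}\int\la\Psi,v\ra dx=\int\Big[\la U^*f-A_0\Psi,v\ra-i\la U^*D_1\psi,A_1v\ra-i\la A_1\Psi,\partial_1v\ra\Big]dx.
\]
By Lemma \ref{lem:weight}, the integrand is at most a constant times
\[
|f||v|+(w+e)\big(|\psi|+|D_1\psi|\big)\big(|v|+|\partial_1v|\big).
\]
Integrate over $I'=[\tau,\tau']\subset I$. Apply the Strichartz estimate and \eqref{free} to $v$, and take the supremum over $g$. The result is
\begin{multline*}
\|e^{-i\tau'\Delta}\tilde P_L\Psi(\tau')-e^{-i\tau\Delta}\tilde P_L\Psi(\tau)\|_{L^2}\\
\lesssim_L\|f\|_{L^{4/3}(I'\times\R^2)}+\|w^{1/2}(\psi,D_1\psi)\|_{L^2(I'\times\R^2)}+\gamma\|e\|_{L^1(I')}.
\end{multline*}
Each term on the right is square summable over disjoint intervals $I'$. By \eqref{errs}, \eqref{energy} and \eqref{LS},
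\begin{equation}\label{V2}
\|\tilde P_L\Psi\|_{V^2}\lesssim_L\gamma.
\end{equation}

\textbf{The $L^4$ bounds.}
Since $\tilde P_Lz=z$, we have $\Psi-\tilde P_L\Psi=[U^*,\tilde P_L]z$. The Lipschitz bound for $U$ in Lemma \ref{lem:weight} shows that this commutator has $L^4$ norm at most $C2^{-L}\|z\|_{L^4}$. Now $|z|\le\sqrt2|\Psi|+|\nu|$, so for large $L$
\[
\|z\|_{L^4_{t,x}}\lesssim\|\tilde P_L\Psi\|_{L^4_{t,x}}+\|\nu\|_{L^4_{t,x}}.
\]
This is the last condition on $L$, and we now fix $L=L(M,E_0)$. By Proposition \ref{prop:linear}, \eqref{V2} and \eqref{errs}, the right side is $O(\gamma)$. Together with \eqref{energy}, this proves \eqref{d1}.

Finally, $\|\tilde P_L\Psi\|_{V^2}\lesssim1$ and $\|\tilde P_L\Psi\|_Z\lesssim\|z\|_Z\lesssim\Theta$, while $\|\nu\|_{L^4}\lesssim\omega B\lesssim\Theta^{1/8}$. The second part of Proposition \ref{prop:linear} now gives \eqref{d3}. \qed

\subsection{Proof of Theorem \ref{thm:tech}}\label{sec:sum}

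We return to an arbitrary compact interval $I$. Let $k_0$ be the least integer with $2^{2k_0}|I|\ge2^{2L}$, so that $2^{2k_0}\sim|I|^{-1}$. Proposition \ref{prop:dyadic} covers the frequencies $k\ge k_0$.

For $k<k_0$ set $\gamma_k:=\beta_k+2^{2(k-k_0)}$. Then \eqref{d1}--\eqref{d3} still hold, for the following reasons. By \eqref{dt}, $\|P_k\nabla\phi\|_{L^\infty_tL^2_x}\lesssim\gamma_k$. Bernstein's inequality and $2^{2k}|I|\lesssim1$ then give \eqref{d1}, and also
\[
\big\||P_j\nabla\phi|\,|P_k\nabla\phi|\big\|_{L^2_{t,x}}\lesssim|I|^{1/2}2^jb_k\lesssim2^{j-k}\gamma_k,
\]
which implies \eqref{d2}. Moreover $\|(\partial_t-i\Delta)P_k\nabla\phi\|_{L^1_tL^2_x}\lesssim1$. Hence $\|P_k\nabla\phi\|_{V^2}\lesssim1$, and \eqref{d3} follows from Proposition \ref{prop:linear}.

Because $\nabla\phi\in L^\infty(I;H^2)$, we know a priori that $b_k\le C(\phi,I)2^{-3k/2}$ for $k\ge0$. With the low-frequency bound this shows that $(b_k)\in\ell^2$. We also have $\|B_k\|_{\ell^2}\lesssim\|b_k\|_{\ell^2}$ and $\|\eta_k\|_{\ell^2}\lesssim\|\cN\|_{L^2_{t,x}}\lesssim1$. Thus \eqref{d1} gives
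\[
\|b_k\|_{\ell^2}\lesssim\|\gamma_k\|_{\ell^2}\lesssim1+\eps^{1/8}\|b_k\|_{\ell^2}.
\]
For small $\eps$ we obtain \eqref{apriori} with $\sigma=0$, as well as $\|\gamma_k\|_{\ell^2}\lesssim1$.

For $\sigma=2$ use the weights $m_k:=\min\{2^{2k},2^{k+K}\}$, for which $(m_kb_k)\in\ell^2$ a priori. They satisfy
\[
\min\{2^{3(j-k)},1\}\,m_k/m_j\le2^{-|j-k|}.
\]
So \eqref{d1}, \eqref{d4} and Young's inequality give
\[
\|m_kb_k\|_{\ell^2}\lesssim\|\nabla\phi(t_0)\|_{\dot H^2}+2^{2k_0}+\eps^{1/8}\|m_kb_k\|_{\ell^2},
\]
uniformly in $K$. Fix $\eps=\eps(M,E_0)$ small enough to absorb the last term, and let $K\to\infty$. This proves \eqref{apriori}.

It remains to prove the second assertion. Let $N>L$ be an integer. We use the Littlewood--Paley inequality, then \eqref{d2} for $j<k-N$ and H\"older's inequality with \eqref{d3} for $k-N\le j\le k$:
\begin{align*}
\|\nabla\phi\|_{L^4_{t,x}}^4&\lesssim\sum_{j\le k}\big\||P_j\nabla\phi|\,|P_k\nabla\phi|\big\|_{L^2_{t,x}}^2\\
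&\lesssim2^{-N}\sum_k\gamma_k^2+N\sup_j\|P_j\nabla\phi\|_{L^4_{t,x}}^2\sum_kb_k^2\\
&\lesssim2^{-N}+N\big(\delta+C_\delta\Theta^{1/8}\big)^2.
\end{align*}
Choose $N$ large, then $\delta$ small, and then $\eps_*$ small, all depending only on $M$ and $E_0$. For $\Theta\le\eps_*$ we obtain $\|\nabla\phi\|_{L^4_{t,x}}\le\eps/2$. \qed

\end{document}
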